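\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\smallskip\noindent{\em Step #1. #2}\newline}

\begin{document}
\title{\bf Complete devil's staircases\\ in Frenkel--Kontorova lattices of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
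We investigate how the rotation vector of the ground states of a Frenkel--Kontorova model on $\Z^n$ depends on the applied field. Aubry conjectured that, for hyperbolic ground states, this dependence is a complete devil's staircase. For chains, that is $n=1$, this was recently proved by Shi and Xue. We prove it for every $n$, and without any uniformity: in any nearest-neighbour twist model, the fields selecting a non-rational ground state with a phonon gap form a set of Hausdorff dimension at most $n-1$. When the gap is uniform, we further show that the fields selecting a rotation vector with exactly $d$ independent resonances form a set of dimension exactly $d$, and that the plateaus with denominator at most $Q$ miss a volume of order $\exp(-\Theta(Q^{1/n}))$. The results apply to the classical cosine model above an explicit coupling.
\end{abstract}

\bigskip
\noindent\emph{Keywords.} Frenkel--Kontorova model; Aubry--Mather theory; Devil's staircase; Phonon gap; Hausdorff dimension

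\medskip
\noindent\emph{MSC 2020.} Primary: 37J51; Secondary: 37E40, 37K60, 82B20.

\section{Introduction}

We consider the lattice equation
\begin{equation}\label{eq}
\mc E[u](x):=\sum_{i=1}^n\Big(\partial_1S_i\big(u(x),u(x+e_i)\big)+\partial_2S_i\big(u(x-e_i),u(x)\big)\Big)=0,\qquad x\in\Z^n,
\end{equation}
where $u:\Z^n\to\R$ and $(e_i)$ is the canonical basis. Its solutions are the equilibria of the formal energy $\sum_x\sum_iS_i(u(x),u(x+e_i))$. The interactions are periodic and satisfy the twist condition.

\begin{assump}\label{ass:twist}
The functions $S_1,\dots,S_n$ belong to $C^2(\R^2)$ and, for some $\kappa>0$,
$$S_i(a+1,b+1)=S_i(a,b),\qquad \partial_{12}S_i(a,b)\leq-\kappa\qquad\text{for all }a,b\in\R .$$
\end{assump}

The main example is the Frenkel--Kontorova model with a $1$-periodic potential $V$ and a coupling $\lambda>0$,
\begin{equation}\label{FK}
S_i(a,b)=\frac12(b-a)^2+\frac\lambda nV(a),
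\end{equation}
for which \eqref{eq} is the discrete equation $\Delta u=\lambda V'(u)$. For $n=1$, equation~\eqref{eq} describes the orbits of a twist map, and its minimal solutions are the subject of the theory of Aubry--Le Daeron~\cite{AL} and Mather~\cite{Ma82}. This theory was carried over to elliptic equations by Moser~\cite{Mo86}, and to lattices in~\cite{KLR,MR,SL}, among others. We adopt its formulation by hull functions.

\begin{defi}[Ground state]\label{def:gs}
A hull function is a nondecreasing, left-continuous function $h:\R\to\R$ such that $h(t+1)=h(t)+1$. For $\omega\in\R^n$ we set
$$P_\omega(h):=\int_0^1\sum_{i=1}^nS_i\big(h(t),h(t+\omega_i)\big)\,dt,\qquad \beta(\omega):=\inf_hP_\omega(h).$$
A ground state with rotation vector $\omega$ is a hull function $h$ achieving this infimum. Its configurations are the functions $u_t(x):=h(t+\omega\cdot x)$, $t\in\R$.
\end{defi}

Ground states exist, their configurations solve~\eqref{eq}, and the minimal energy per site $\beta$ is convex and superlinear. These classical facts are proved again in Section~\ref{sec:prelim}.

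\begin{defi}[Phonon gap]\label{def:gap}
A ground state has phonon gap $\gamma>0$ if each of its configurations $u$ satisfies
$$\sum_{x\in\Z^n}\sum_{i=1}^nD^2S_i\big(u(x),u(x+e_i)\big)\big[(\xi(x),\xi(x+e_i))\big]^2\geq\gamma\sum_{x\in\Z^n}\xi(x)^2$$
for all finitely supported $\xi:\Z^n\to\R$.
\end{defi}

When $n=1$, a phonon gap amounts to the uniform hyperbolicity of the corresponding orbits~\cite{AMB}.

A field $c\in\R^n$ {\em selects} the rotation vectors minimising $\beta(\omega)-c\cdot\omega$. Thus $c$ selects $\omega$ if and only if it lies in the subdifferential $\partial\beta(\omega)$, which we call the {\em plateau} of $\omega$. For $A\subset\R^n$, we write $\partial\beta(A)$ for the union of the plateaus of the points of $A$. The map from $c$ to the selected rotation vector is the {\em devil's staircase} of the model. We call it {\em complete} if the plateaus of the rational vectors cover almost all of $\R^n$. It is then locally constant near almost every field.

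Aubry~\cite{Au1,Au2} found complete staircases in exactly solvable chains, and conjectured that this is the rule when the ground states are hyperbolic. For chains, the conjecture is now a theorem.

\begin{theo}[\cite{SX}]\label{th:SX}
If the set of all minimal configurations of a twist map is uniformly hyperbolic, then the rotation number is a purely singular continuous function of $c\in\R$.
\end{theo}

For $n\geq2$, the results we know of concern the individual plateaus, or are of a topological nature. Extending a theorem of Mather~\cite{Ma90}, Senn~\cite{Se} and Chambolle, Goldman and Novaga~\cite{CGN} related the dimension of a plateau to the resonances of $\omega$ and to the gaps between minimisers, in continuous models. Bessi and Massart~\cite{BM} showed that, for generic Lagrangians of Moser's type, the rational plateaus contain an open dense set. The laminations of strongly coupled lattices are described in~\cite{KMR}. None of these results bounds the measure of the unlocked fields. Our aim is to do so in every dimension.

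\begin{rmk}
Two difficulties are absent from the case of chains. Equation~\eqref{eq} no longer defines a dynamical system, so that there is no phase plane to work in. Moreover, $\omega$ can be partly resonant, or extremely close to a resonance at every scale. Hence there may be no scale at which $\omega$ can be perturbed in all directions without reordering the particles.
\end{rmk}

\section{Statement of the main results}

We prove that the staircase is complete wherever the ground states have a phonon gap. When the gap is uniform, we also describe its fine structure. Throughout, $|\cdot|$ is the supremum norm for vectors, and the Lebesgue measure for sets.

\subsection{Completeness of the staircase}

Our first result holds for every model, with no hypothesis on the strength of the coupling.

\begin{theo}\label{th:main}
Under Assumption~\ref{ass:twist}, let $\mc G$ be the set of those $\omega\in\R^n\setminus\Q^n$ which admit a ground state with a phonon gap. Then $\partial\beta(\mc G)$ has Hausdorff dimension at most $n-1$.

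In particular, if every $\omega\notin\Q^n$ admits such a ground state, then the staircase is complete.
\end{theo}

In other words, for almost every field, the selected ground states are either commensurate or gapless. Compared with Theorem~\ref{th:SX}, the dimension is arbitrary, the gap may depend on $\omega$ in any way, and nothing is asked of the minimal configurations which do not come from the hull function.

\subsection{Uniformly gapped ground states}

A {\em resonance} of $\omega$ is a vector $k\in\Z^n\setminus\{0\}$ such that $k\cdot\omega\in\Z$. We let $\rk(\omega)$ denote the dimension of the linear span of the resonances. So $\omega\in\Q^n$ exactly when $\rk(\omega)=n$, and then the {\em denominator} of $\omega$ is the least $q\geq1$ with $q\omega\in\Z^n$.

\begin{assump}\label{ass:unif}
Assumption~\ref{ass:twist} holds. Moreover, there are $\gamma>0$ and a bounded open cube $K\subset\R^n$, with rational vertices and sides parallel to the axes, such that every $\omega\in K$ admits a ground state with phonon gap $\gamma$.
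\end{assump}

\begin{theo}\label{th:fine}
Under Assumption~\ref{ass:unif}, there are $C,\nu>0$ for which the following hold.
\begin{enumerate}[$(i)$]
\item For $\omega\in K$, the convex set $\partial\beta(\omega)$ has dimension $\rk(\omega)$. For every resonance $k$ of $\omega$ and every $e\in\R^n$,
\begin{equation}\label{width}
\max_{c,c'\in\partial\beta(\omega)}(c-c')\cdot e\ \geq\ \ee^{-C|k|}\,|k\cdot e|.
\end{equation}
If $k$ is a shortest resonance of $\omega$, then $\diam\partial\beta(\omega)\leq C\ee^{-\nu|k|}$.
\item For each $d\in\{0,\dots,n\}$, the set $\partial\beta(\{\omega\in K\ |\ \rk(\omega)=d\})$ has Hausdorff dimension $d$.
\item Let $K_Q$ be the set $K$ deprived of the rational vectors with denominator at most $Q$. Then
$$\exp(-CQ^{1/n})\leq|\partial\beta(K_Q)|\leq C\exp(-\nu Q^{1/n})\qquad\text{for all }Q\geq1.$$
\end{enumerate}
\end{theo}

\begin{rmk}
We add three observations.
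\begin{enumerate}
\item Statement $(ii)$ with $d=n-1$ shows that the bound in Theorem~\ref{th:main} is optimal. With $d=0$, it says that the fields selecting a non-resonant vector form a set of dimension zero, whatever $n$ is.
\item Assumption~\ref{ass:unif} holds on every cube for the model~\eqref{FK} at large coupling, provided that the global minima of $V$ are nondegenerate. For $V(u)=-\cos(2\pi u)/(4\pi^2)$, it suffices that $\lambda>2n\sqrt{1+\pi^2}$; see Proposition~\ref{pro:strong}.
\item Some of our tools have well known ancestors. The energy is rewritten as a convex function of the inverse hull function, as Moser did for twist maps~\cite{Mo94}. Polynomial complexity is played against exponential decay, as in the proofs by MacKay~\cite{MK} and Fathi~\cite{Fa} that hyperbolic cantori have dimension zero. Proposition~\ref{pro:cell} is an approximate counterpart of the crystallinity of finite range spin energies~\cite{CK}, and the dimension of the plateaus in $(i)$ is the lattice form of the results of~\cite{Ma90,Se,CGN}.
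\end{enumerate}
\end{rmk}

\paragraph{Plan of the paper.}
Section~\ref{sec:single} builds competitors for nearby rotation vectors by gluing pieces of one ground state, and derives Theorem~\ref{th:main}. Section~\ref{sec:unif} bounds the plateaus from above and from below under Assumption~\ref{ass:unif}, which gives Theorem~\ref{th:fine}. In Section~\ref{sec:disc} we verify the gap condition for~\eqref{FK} and say what is left open without it.

\section{The case of a single rotation vector}\label{sec:single}

\subsection{Preliminaries}\label{sec:prelim}

The relation
\begin{equation}\label{inverse}
h(t)\leq a\iff t\leq G(a)
\end{equation}
is a bijection between hull functions $h$ and nondecreasing, right-continuous functions $G$ with $G(a+1)=G(a)+1$. We call $G$ the {\em inverse} of $h$. Set
$$W(a):=\sum_iS_i(a,a),\qquad \tau_i:=\int_0^1\partial_2S_i(s,s)\,ds,\qquad \rho_i:=-\partial_{12}S_i\geq\kappa,$$
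and, with $D_i(a,b):=G(a)-G(b)+\omega_i$,
$$\Pi(\omega,G):=\int_{(0,1]}W\,dG+\sum_i\tau_i\omega_i+\sum_i\int_0^1\!\!\int_\R\rho_i\,\big((D_i)_+\1_{a<b}+(D_i)_-\1_{a>b}\big)\,db\,da .$$
The functional $\Pi$ is jointly convex. More precisely, if $(\omega,G)$ is the midpoint of $(\omega^+,G^+)$ and $(\omega^-,G^-)$, then
\begin{equation}\label{defect}
\frac{\Pi(\omega^+,G^+)+\Pi(\omega^-,G^-)}2-\Pi(\omega,G)=\frac12\sum_i\int_0^1\!\!\int_\R\rho_i\min\big\{|D_i^+|,|D_i^-|\big\}\1_{D_i^+D_i^-<0}\,db\,da .
\end{equation}

\begin{lem}\label{lem:basic}
Under Assumption~\ref{ass:twist}, the following hold.
\begin{enumerate}[$(i)$]
\item If $h$ is a hull function with inverse $G$, then $P_\omega(h)=\Pi(\omega,G)$.
\item $P_\omega(g)\geq\beta(\omega)$ for every measurable $g$ such that $g(t)-t$ is bounded and $1$-periodic.
\item Ground states exist for every $\omega$, and all their configurations solve~\eqref{eq}.
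\item The function $\beta$ is convex and superlinear.
\end{enumerate}
\end{lem}

\begin{proof}
We start from the identity
\begin{equation}\label{cake}
S_i(p,q)=S_i(p,p)+\int_p^q\partial_2S_i(s,s)\,ds+\iint\rho_i(a,b)\big(\1_{p\leq a<b<q}+\1_{q\leq b<a<p}\big)\,da\,db .
\end{equation}
Given $g$ as in $(ii)$, let $G(a):=\int_\R(\1_{g(t)\leq a}-\1_{t\leq0})\,dt$. This is the inverse of a hull function $h$, and $h=g$ if $g$ is itself a hull function. Put $p=g(t)$ and $q=g(t+\omega_i)$ in~\eqref{cake}, integrate over $t\in(0,1)$ and sum over $i$. The first two terms give $\int_{(0,1]}W\,dG+\sum_i\tau_i\omega_i$. By periodicity, the last one gives
$$\sum_i\int_0^1\!\!\int_\R\rho_i\,\big(m_i^+\1_{a<b}+m_i^-\1_{a>b}\big)\,db\,da,$$
where
$$m_i^+:=\big|\{t\in\R\ |\ g(t)\leq a,\ g(t+\omega_i)>b\}\big|,\qquad m_i^-:=\big|\{t\in\R\ |\ g(t)>a,\ g(t+\omega_i)\leq b\}\big|.$$
We have $m_i^+-m_i^-=D_i$. Hence $m_i^\pm\geq(D_i)_\pm$, with equality if $g$ is monotone, since one of the two sets is then empty. This proves $(i)$, and also $P_\omega(g)\geq\Pi(\omega,G)=P_\omega(h)$, whence $(ii)$.

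After a translation in $t$, any hull function satisfies $|h(t)-t|\leq1$. Ground states therefore exist by Helly's theorem. By $(ii)$, a ground state is critical under bounded periodic perturbations. So $\mc E[u_t](0)=0$ for almost every $t$, and then for every $t$ by left-continuity. This gives $(iii)$. Finally, $\beta$ is convex by $(i)$. It is superlinear because $|h(t+\omega_i)-h(t)-\omega_i|\leq1$ and, by~\eqref{cake}, $S_i(p,q)\geq\frac\kappa2(q-p)^2-C(1+|q-p|)$.
\end{proof}

From now on, we fix $M,\gamma>0$. A ground state is called {\em admissible} if $|\omega|\leq M$, if it has phonon gap $\gamma$, and if it is translated so that $G(0)=0$. Its configurations vary by at most $M+1$ along each bond. The derivatives of the $S_i$ up to order two are bounded and uniformly continuous on the strip $|a-b|\leq M+3$. The letter $C$ stands for positive constants depending only on $n$, the $S_i$, $M$, $\gamma$ and, in Section~\ref{sec:unif}, on $K$. We write $B_r:=\{x\in\Z^n\ |\ |x|\leq r\}$.

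\begin{lem}\label{lem:decay}
There are an integer $m\geq1$ and $\mu>0$ such that, if $u,v$ are configurations of admissible ground states and $|u-v|\leq1/m$ on $B_r$, $r\geq1$, then $|u-v|\leq C\ee^{-\mu r}$ on $B_1$.
\end{lem}

\begin{proof}
Let $w:=v-u$. Let $\mc B$ be the symmetric bilinear form obtained by averaging the form of Definition~\ref{def:gap} along the segment from $u$ to $v$. Subtracting the equations, we get $\mc B(w,\xi)=0$ for all finitely supported $\xi$. If $m$ is large, uniform continuity gives $\mc B(\xi,\xi)\geq\frac\gamma2\sum\xi^2$ whenever $\xi$ is supported in $B_{r-1}$.

Take $\xi=w\1_{B_s}$ with $1\leq s\leq r-1$, and let $a_s:=\sum_{B_s}w^2$. Only the bonds leaving $B_s$ contribute to $\mc B(\xi,\xi-w)$. Therefore
$$\frac\gamma2\,a_{s-1}\leq\mc B(\xi,\xi)=\mc B(\xi,\xi-w)\leq C(a_{s+1}-a_{s-1}).$$
Thus $a_{s-1}\leq\vartheta a_{s+1}$ for a fixed $\vartheta<1$. We conclude by iterating, since $a_r\leq(2r+1)^n$.
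\end{proof}

The numbers $m$ and $\mu$ are now fixed, and we set $N:=n+m$.

\subsection{An affine family of competitors}

Let $r\geq2$. A point of $\R^N$ is written $z=(\omega,\theta)$ with $\theta=(\theta_0,\dots,\theta_{m-1})$, and $\theta$ is extended to all integer indices by $\theta_{a+m}=\theta_a+1$. We define
$$p_s(z):=\theta_a-\omega\cdot y,\qquad s=(a,y)\in\Z\times B_r .$$
Each difference $p_s-p_{s'}$ is an affine function of $z$ with integer coefficients, and the coefficients of its linear part are at most $2r$ in absolute value. The {\em type} of $z$ at scale $r$ is the list of the signs, in $\{-,0,+\}$, of all these differences. We also introduce the closed convex set
$$F_r(z):=\big\{z'\in\R^N\ \big|\ p_s(z')\leq p_{s'}(z')\ \text{ whenever }\ p_s(z)\leq p_{s'}(z)\big\}.$$

To an admissible ground state we attach the point $z=(\omega,\theta)$ with $\theta_a:=G(a/m)$. By~\eqref{inverse},
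\begin{equation}\label{label}
u_t(y)\leq a/m\iff t\leq p_{(a,y)}(z).
\end{equation}
The values $p_s(z)$ form a discrete $1$-periodic set. We list its distinct elements increasingly as $(q_j)_{j\in\Z}$, with $q_0=0$ and $q_{j+J}=q_j+1$, where $J\leq m(2r+1)^n$. We choose indices $s_j$, depending only on the type, such that $p_{s_j}(z)=q_j$ and $p_{s_{j+J}}=p_{s_j}+1$. Then we set
$$I_j(z'):=\big(p_{s_{j-1}}(z'),p_{s_j}(z')\big],\qquad E_j:=\sum_iS_i\big(u_{q_j}(0),u_{q_j}(e_i)\big),$$
$$\Phi(z'):=\sum_{j=1}^JE_j\,\big(p_{s_j}(z')-p_{s_{j-1}}(z')\big).$$
The function $\Phi$ is affine on $\R^N$.

\begin{lem}\label{lem:count}
At scale $r$, the admissible ground states have at most $r^C$ types. For two of them with the same type, the numbers $E_j$ agree up to $C\ee^{-\mu r}$. Moreover, there is an interval $(a_0,a_1)\subset(0,1)$ in which no admissible ground state takes a value.
\end{lem}

\begin{proof}
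We have $|\omega|\leq M$ and $0\leq\theta_a\leq1$ for $0\leq a<m$. In this range, all but $Cr^{n+1}$ of the distinct functions $p_s-p_{s'}$ keep a constant sign. Since $L$ affine functions on $\R^N$ have at most $CL^N$ sign patterns, the first claim follows.

By~\eqref{label}, the type and the index $j$ determine the integers $\lceil mu_t(y)\rceil$ for $y\in B_r$ and $t\in I_j(z)$. By Lemma~\ref{lem:decay}, they determine $u_t$ on $B_1$ up to $C\ee^{-\mu r}$. This gives the second claim. It also shows that the values in $(0,1]$ of all admissible ground states are covered by $r^C$ intervals of length $C\ee^{-\mu r}$, for every $r$. Their closure is thus a null set, and it omits an interval.
\end{proof}

The next statement is the core of the paper. As long as the order of the points $p_s$ is preserved, the pieces of a ground state can be glued with other frequencies, and the energy responds in an affine way.

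\begin{prop}\label{pro:affine}
For any admissible ground state and any $r\geq2$,
$$|\Phi(z)-\beta(\omega)|\leq C\ee^{-\mu r},\qquad\text{and}\qquad\beta(\omega')\leq\Phi(z')+C\ee^{-\mu r}\quad\text{for all }z'=(\omega',\theta')\in F_r(z).$$
\end{prop}

\begin{proof}
For $t\in I_j(z)$, the configurations $u_t$ and $u_{q_j}$ differ by at most $1/m$ on $B_r$, owing to~\eqref{label}. Lemma~\ref{lem:decay} then yields the first estimate.

Let $z'\in F_r(z)$. The intervals $I_j(z')$, some of which may be empty, form a partition of $\R$. We define a hull function by $g:=h(q_j)$ on $I_j(z')$. Equalities between the $p_s(z)$ persist at $z'$. Hence, for $t\in I_j(z')$ and $(a,y)\in\Z\times B_r$,
\begin{equation}\label{transfer}
t\leq p_{(a,y)}(z')\iff q_j\leq p_{(a,y)}(z)\iff u_{q_j}(y)\leq a/m .
\end{equation}
Suppose that $t\in I_j(z')$ and $t+\omega_i'\in I_l(z')$. For $y\in B_{r-1}$, we apply~\eqref{transfer} twice and find
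$$u_{q_l}(y)\leq a/m\iff t+\omega_i'\leq p_{(a,y)}(z')\iff t\leq p_{(a,y+e_i)}(z')\iff u_{q_j}(y+e_i)\leq a/m .$$
So $u_{q_l}$ and $u_{q_j}(\cdot+e_i)=u_{q_j+\omega_i}$ differ by at most $1/m$ on $B_{r-1}$. By Lemma~\ref{lem:decay},
$$|g(t+\omega_i')-u_{q_j}(e_i)|\leq C\ee^{-\mu r},$$
while $g(t)=u_{q_j}(0)$. Integrating over $I_1(z')\cup\dots\cup I_J(z')$, which is one period, we obtain $P_{\omega'}(g)\leq\Phi(z')+C\ee^{-\mu r}$.
\end{proof}

\subsection{Completeness of the staircase}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $\mc G$ is a countable union of sets on which $M$ and $\gamma$ can be fixed. It is therefore enough to consider the fields $c\in\partial\beta(\omega)$, where $\omega\notin\Q^n$ has an admissible ground state. These fields form a bounded set. Let $z$ be the point attached to such a ground state, and let $A:=3N+1$.

\step{1}{A direction in which there is room to move.}
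At scale $r$, call a difference $p_s-p_{s'}$ {\em small} if its value at $z$ is at most $r^{-A}$ in absolute value. Let $Z_r\subset\R^N$ be the common kernel of the linear parts of the small differences. We say that $r$ is {\em good} if $Z_r$ contains a vector $(e,\vartheta)$ with $e\neq0$. We claim that infinitely many $r$ are good.

If $r$ is not good, each coordinate $\omega_i$, seen as a linear form on $\R^N$, vanishes on $Z_r$. It is thus a linear combination of at most $N$ independent linear parts $L_l$ of small differences. By Cramer's rule, $q\omega_i=\sum_l\lambda_lL_l(z)$ with integers $q\geq1$ and $\lambda_l$ bounded by $Cr^N$. Each $L_l(z)$ is within $r^{-A}$ of an integer. Hence $\omega_i$ is within $Cr^{N-A}$ of a fraction with denominator at most $Cr^N$.

Suppose that no large $r$ is good. The fractions found at scales $r$ and $r+1$ differ by at most $Cr^{-2N-1}$, whereas distinct ones would differ by at least $r^{-2N}/C$. So they are eventually constant, and equal to $\omega_i$. This holds for every $i$ and contradicts $\omega\notin\Q^n$.

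\step{2}{The field lies in a thin slab.}
Let $r$ be large and good. By Cramer's rule, $Z_r$ has a basis of integer vectors of norm at most $Cr^N$. One of them, say $\zeta=(e,\vartheta)$, has $e\neq0$. Set $\tau:=r^{-A-N-2}$. When $z$ is replaced by $z\pm\tau\zeta$, the small differences do not change, and the others change by at most $C\tau r^{N+1}<r^{-A}$. Therefore $z\pm\tau\zeta\in F_r(z)$. Denoting by $\dot\Phi$ the linear part of $\Phi$, we deduce from Proposition~\ref{pro:affine} that
$$\pm\tau\,c\cdot e\leq\beta(\omega\pm\tau e)-\beta(\omega)\leq\pm\tau\,\dot\Phi(\zeta)+C\ee^{-\mu r}.$$
That is, $|c\cdot e-\dot\Phi(\zeta)|\leq r^C\ee^{-\mu r}$.

\step{3}{Conclusion.}
By Lemma~\ref{lem:count}, the type of $z$ and the vector $\zeta$ determine $\dot\Phi(\zeta)$ up to $r^C\ee^{-\mu r}$, and there are at most $r^C$ such pairs. Also $|e|\geq1$. Hence, for each large $r$, there is a family of $r^C$ slabs of width $\ee^{-\mu r/2}$, independent of $c$ and $\omega$, such that $c$ belongs to one of them whenever $r$ is good for $z$. In a bounded region, their union is covered by $r^C\ee^{(n-1)\mu r/2}$ balls of radius $\ee^{-\mu r/2}$. By Step 1, each of our fields lies in infinitely many of these unions. For $s>n-1$, the series $\sum_rr^C\ee^{(n-1-s)\mu r/2}$ converges, so the $s$-dimensional Hausdorff measure of the set of these fields is zero.

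The last statement of the theorem follows because $\beta$ is superlinear, so that every field selects some rotation vector.
\end{proof}

\section{The case of a uniform gap}\label{sec:unif}

In this section Assumption~\ref{ass:unif} is in force, and $M:=\sup_K|\omega|$. The {\em cells of order $R$} are the connected components of $K$ deprived of the hyperplanes
$$\{k\cdot\omega=j\},\qquad k\in\Z^n,\quad0<|k|\leq R,\quad j\in\Z.$$
They are open and convex, and there are at most $R^C$ of them. We take $R\geq R_0$, where $R_0\geq8m$ is so large that the faces of $K$ lie on such hyperplanes. The vertices of a cell are then rational, with denominators at most $n!R^n$. So a cell contains a simplex of volume at least $R^{-C}$ and, being bounded and convex, a ball of radius $R^{-C}$.

\subsection{An upper bound for the plateaus}

\begin{prop}\label{pro:cell}
There is $\nu>0$ with the following property. For every cell $\mc C$ of order $R\geq R_0$, there is $c_{\mc C}\in\R^n$ such that $\omega\mapsto\beta(\omega)-c_{\mc C}\cdot\omega$ is $C\ee^{-\nu R}$-Lipschitz on $\overline{\mc C}$.
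\end{prop}

\begin{proof}
Let $\omega$ be the centre of a ball of radius $R^{-C}$ contained in $\mc C$. We pick an admissible ground state for $\omega$, and use the objects of Section~\ref{sec:single} at scale $r:=\lfloor R/(4m)\rfloor$.

\step{1}{Tying the phases to $\omega$.}
The set $\{\theta'\ |\ (\omega,\theta')\in F_r(z),\ \theta_0'=0\}$ is convex, contains $\theta$, and is compact because $0\leq\theta_a'\leq1$ on it. The affine function $\Phi(\omega,\cdot)$ attains its minimum there at an extreme point $\theta^*$.

Join two indices $a,a'\in\{0,\dots,m-1\}$ if $\theta_a^*-\theta_{a'}^*=k\cdot\omega-j$ for some $j\in\Z$ and $k\in B_{2r}$. The resulting graph is connected. Otherwise, the coordinates in a component not containing $0$ could be shifted together by a small amount, in either direction, without violating any constraint, and $\theta^*$ would not be extreme. Consequently,
$$\theta_a^*=k_a\cdot\omega-j_a,\qquad\text{with }j_a\in\Z,\quad k_a\in\Z^n,\quad|k_a|\leq2(m-1)r .$$
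For $\omega'\in\mc C$, set $\theta_a^*(\omega'):=k_a\cdot\omega'-j_a$. At the point $(\omega',\theta^*(\omega'))$, each difference $p_s-p_{s'}$ takes the form $k\cdot\omega'-j$ with $|k|\leq4mr\leq R$. Its sign does not depend on $\omega'\in\mc C$. Since $(\omega,\theta^*)\in F_r(z)$, it follows that $(\omega',\theta^*(\omega'))\in F_r(z)$ for all $\omega'\in\mc C$.

\step{2}{Approximation by an affine function.}
Let $\ell_{\mc C}(\omega'):=\Phi(\omega',\theta^*(\omega'))$ and $\psi:=\beta-\ell_{\mc C}$. By Proposition~\ref{pro:affine} and the choice of $\theta^*$,
$$\psi\leq C\ee^{-\mu r}\ \text{ on }\mc C,\qquad\psi(\omega)\geq\beta(\omega)-\Phi(z)\geq-C\ee^{-\mu r}.$$
For $\omega'\in\mc C$, the point $\omega-s(\omega'-\omega)$ belongs to $\mc C$ for some $s\in[R^{-C},1]$. The convexity of $\psi$ then gives $\psi(\omega')\geq-R^C\ee^{-\mu r}$. Hence, for some $\nu>0$,
\begin{equation}\label{C0}
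|\beta-\ell_{\mc C}|\leq C\ee^{-2\nu R}\quad\text{on }\mc C .
\end{equation}

\step{3}{The gradient estimate.}
Set $c_{\mc C}:=\nabla\ell_{\mc C}$. If $\mc C'\subset\mc C$ is a cell of order $R+1$, then~\eqref{C0}, applied to both cells on a ball contained in $\mc C'$, yields
\begin{equation}\label{tele}
|c_{\mc C'}-c_{\mc C}|\leq R^C\ee^{-2\nu R}.
\end{equation}
At most $CL^n$ hyperplanes with $|k|=L$ meet $K$. By the Borel--Cantelli lemma, almost every $\omega'\in\mc C$ is such that, for all large $L$, the ball of centre $\omega'$ and radius $L^{-n-2}$ lies in a cell $\mc C_L$ of order $L$. At such a point, if $\beta$ is differentiable, convexity and~\eqref{C0} imply that $c_{\mc C_L}\to\nabla\beta(\omega')$. Summing~\eqref{tele} along the nested cells containing $\omega'$, we get $|\nabla\beta-c_{\mc C}|\leq C\ee^{-\nu R}$ almost everywhere in $\mc C$. The result follows since $\mc C$ is convex.
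\end{proof}

For $\omega\in K$, let $Y_R(\omega)$ be the orthogonal complement of the resonances $k$ of $\omega$ with $|k|\leq R$. Let $\mc C$ be a cell of order $R$ whose closure contains $\omega$. If $e\in Y_R(\omega)$, then $\omega\pm se\in\overline{\mc C}$ for small $s>0$. Proposition~\ref{pro:cell} therefore gives
\begin{equation}\label{proj}
|(c-c_{\mc C})\cdot e|\leq C\ee^{-\nu R}|e|\qquad\text{for all }c\in\partial\beta(\omega),\ e\in Y_R(\omega).
\end{equation}

\subsection{A lower bound for the plateaus}

We now show that every resonance produces a corner of $\beta$. The gap condition enters only through the interval $(a_0,a_1)$ of Lemma~\ref{lem:count}.

\begin{prop}\label{pro:lower}
Inequality~\eqref{width} holds for every $\omega\in K$, every resonance $k$ of $\omega$ and every $e\in\R^n$.
\end{prop}

\begin{proof}
We may assume that $k\cdot e>0$. Let $j:=k\cdot\omega$. Take $\delta>0$ so small that $\omega^\pm:=\omega\pm\delta e\in K$ and $\eta:=\delta\,k\cdot e\leq1$. Let $h^\pm$ be admissible ground states for $\omega^\pm$, with inverses $G^\pm$ and configurations $u_t^\pm$. Let $h$ be the hull function with inverse $G:=(G^++G^-)/2$, and set $v_t(x):=h(t+\omega\cdot x)$. We split
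$$\frac{\beta(\omega^+)+\beta(\omega^-)}2-\beta(\omega)=\Gamma_1+\Gamma_2,\qquad\Gamma_2:=P_\omega(h)-\beta(\omega),$$
where $\Gamma_1$ is given by~\eqref{defect}. Both terms are nonnegative. It suffices to prove that one of them is at least $\ee^{-C|k|}\eta$, because~\eqref{width} then follows upon dividing by $\delta$ and letting $\delta\to0$.

The function $f(t):=\mc E[v_t](0)$ is bounded and $1$-periodic. Comparing $h$ with $h-sf$, for a small fixed $s>0$, and using Lemma~\ref{lem:basic}$(ii)$, we get
\begin{equation}\label{G2}
\Gamma_2\geq\frac1C\int_0^1f^2\,dt .
\end{equation}
We also fix $\Lambda:=4+(5C_1+2)/\kappa$, where $C_1$ is the sum over $i$ of the suprema of $|\partial_{11}S_i|$ and $|\partial_{22}S_i|$ on the strip $|a-b|\leq M+3$.

\step{1}{The two ground states cross.}
Let $t^\pm:=G^\pm(a_0)$. Then $h^\pm\leq a_0$ on $(-\infty,t^\pm]$ and $h^\pm\geq a_1$ on $(t^\pm,+\infty)$. Since $k\cdot\omega^\pm=j\pm\eta$, we have
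$$u_t^+(0)\leq a_0,\quad u_t^+(k)\geq j+a_1\qquad\text{for }t\in(t^+-\eta,t^+],$$
$$u_t^-(0)\geq a_1,\quad u_t^-(k)\leq j+a_0\qquad\text{for }t\in(t^-,t^-+\eta].$$
Choose a lattice path $x_0=k,x_1,\dots,x_L=0$ with $L\leq n|k|$, and set $\sigma_l:=(a_1-a_0)\Lambda^{-l}$. On each of the two intervals above, $t\mapsto\sum_lu_t^\pm(x_l)$ is nondecreasing and varies by at most $L+1$. So these intervals contain subintervals $T^\pm$, of length
$$\eta':=\eta/\lceil(L+1)/\sigma_L\rceil,$$
on which every $u_t^\pm(x_l)$ varies by at most $\sigma_L$.

Fix a configuration $u^\pm$ with parameter in $T^\pm$, and let $w:=u^+-u^-$. Then $w(x_0)\geq\sigma_0$ and $w(x_L)<0$. Let $l\geq1$ be the first index with $w(x_l)<\sigma_l$. We set
$$x:=x_l,\qquad y:=x_{l-1},\qquad\eps:=\sigma_l,\qquad a_*:=u^-(x),\qquad b_*:=u^-(y).$$
As $w(x)<\eps$ and $w(y)\geq\Lambda\eps$, we find that
\begin{equation}\label{cross}
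\begin{array}{lll}
u_t^+(x)\leq a_*+2\eps,&u_t^+(y)\geq b_*+(\Lambda-1)\eps&\quad\text{for }t\in T^+,\\[3pt]
u_t^-(x)\geq a_*-\eps,&u_t^-(y)\leq b_*+\eps&\quad\text{for }t\in T^-.
\end{array}
\end{equation}

\step{2}{The crossing costs energy.}
Define $D^\pm(a,b):=G^\pm(a)-G^\pm(b)+\omega^\pm\cdot(y-x)$ and $D:=(D^++D^-)/2$. If $y=x+e_i$, then $D^\pm=D_i^\pm$. If $y=x-e_i$, then $D^\pm(a,b)=-D_i^\pm(b,a)$. By~\eqref{inverse}, the positive part of $D(a,b)$ is the length of the interval $\{t\ |\ v_t(x)\leq a,\ v_t(y)>b\}$, and its negative part is the length of $\{t\ |\ v_t(x)>a,\ v_t(y)\leq b\}$. The same holds for $D^\pm$ with $u_t^\pm$. Consider the squares
$$\mc R_1:=(a_*+2\eps,a_*+3\eps)\times\big(b_*+(\Lambda-2)\eps,b_*+(\Lambda-1)\eps\big),$$
$$\mc R_2:=(a_*-2\eps,a_*-\eps)\times(b_*+\eps,b_*+2\eps).$$
By~\eqref{cross}, $D^+\geq\eta'$ on $\mc R_1$ and $D^-\leq-\eta'$ on $\mc R_2$. We distinguish two cases.

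\smallskip\noindent{\em Case 1: $D^-\leq-\eta'/2$ on all of $\mc R_1$, or $D^+\geq\eta'/2$ on all of $\mc R_2$.}\\
The integrand in~\eqref{defect} is invariant under $(a,b)\mapsto(a+1,b+1)$, and $\eps<1$. Hence $\Gamma_1\geq\kappa\eps^2\eta'/4$.

\smallskip\noindent{\em Case 2: $D\geq\eta'/4$ at some point of $\mc R_1$, and $D\leq-\eta'/4$ at some point of $\mc R_2$.}\\
This is what happens when Case 1 fails. There are then intervals $T_1,T_2$ of length $\eta'/4$ such that, for $t_1\in T_1$ and $t_2\in T_2$,
$$v_{t_1}(x)-v_{t_2}(x)\leq5\eps,\qquad v_{t_1}(y)-v_{t_2}(y)\geq(\Lambda-4)\eps>0 .$$
The second inequality forces $t_1>t_2$, so that $v_{t_1}\geq v_{t_2}$ on $\Z^n$. The twist condition now gives
$$\mc E[v_{t_1}](x)-\mc E[v_{t_2}](x)\leq5C_1\eps-\kappa(\Lambda-4)\eps=-2\eps .$$
Thus $|\mc E[v_t](x)|\geq\eps$ throughout $T_1$ or throughout $T_2$. Since $\mc E[v_t](x)=f(t+\omega\cdot x)$, we infer from~\eqref{G2} that $\Gamma_2\geq\eps^2\eta'/C$.

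\smallskip
In both cases $\Gamma_1+\Gamma_2\geq\sigma_L^2\eta'/C\geq\ee^{-C|k|}\eta$, as required.
\end{proof}

\subsection{Conclusion under Assumption~\ref{ass:unif}}

\begin{proof}[Proof of Theorem~\ref{th:fine}]
Recall that $\partial\beta(K)$ is bounded. For $\omega\in K$ and $R$ large, $Y_R(\omega)$ is equal to the orthogonal complement $Y(\omega)$ of all the resonances, which has dimension $n-\rk(\omega)$.

$(i)$ Letting $R\to+\infty$ in~\eqref{proj}, we see that $\partial\beta(\omega)$ has zero width in the directions of $Y(\omega)$. By Proposition~\ref{pro:lower}, it has positive width in every other direction. Its dimension is therefore $\rk(\omega)$. If $k$ is a shortest resonance and $|k|>R_0$, then $Y_{|k|-1}(\omega)=\R^n$, and~\eqref{proj} bounds the diameter. The case $|k|\leq R_0$ is covered by enlarging $C$.

$(ii)$ The cube $K$ contains vectors of every rank, so the lower bound follows from $(i)$. For the upper bound, fix a rational subspace $Y$ of dimension $n-d$ and an integer $R_1\geq R_0$; there are countably many choices. Consider the vectors $\omega\in K$ such that $Y_R(\omega)=Y$ for all $R\geq R_1$. By~\eqref{proj}, for each $R\geq R_1$, the projections on $Y$ of their plateaus are covered by $R^C$ balls of radius $C\ee^{-\nu R}$. The plateaus themselves are then covered by $R^C\ee^{d\nu R}$ balls of that radius. Their union has dimension at most $d$.

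$(iii)$ By monotonicity in $Q$, it is enough to treat large $Q$. Let $R$ be the largest integer with $n!R^n\leq Q$. If $\omega\in K_Q$, then $Y_R(\omega)\neq\{0\}$: otherwise, by Cramer's rule, $\omega$ would be rational with denominator at most $n!R^n$. There are at most $R^C$ possible spaces $Y_R(\omega)$ and at most $R^C$ cells. By~\eqref{proj}, the set $\partial\beta(K_Q)$ is thus covered by $R^C$ slabs of width $C\ee^{-\nu R}$. This gives the upper bound, with a smaller $\nu$.

For the lower bound, let $R:=\lceil Q^{1/n}\rceil$ and choose primes $q_i\in(2^{i-1}R,2^iR]$, $1\leq i\leq n$. For $Q$ large, there is $\omega\in K$ with $q_i\omega_i\in\Z$ and $\omega_i\notin\Z$ for all $i$. Its denominator is $q_1\cdots q_n>Q$, so $\omega\in K_Q$. The vectors $q_ie_i$ are resonances of $\omega$. By~\eqref{width}, the convex body $\partial\beta(\omega)$ has width at least $\ee^{-CR}$ in every direction. It therefore contains a ball of comparable radius, and $|\partial\beta(K_Q)|\geq\ee^{-CR}$.
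\end{proof}

\section{Discussion about the gap condition}\label{sec:disc}

We first check that our hypotheses hold for strongly coupled Frenkel--Kontorova models, simultaneously for all rotation vectors.

\begin{prop}\label{pro:strong}
Consider the model~\eqref{FK}, where $V\in C^2(\R)$ is $1$-periodic and $V''>0$ at every global minimum point of $V$. If $\lambda$ is large enough, then all ground states have a common phonon gap. For $V(u)=-\cos(2\pi u)/(4\pi^2)$, this holds as soon as $\lambda>2n\sqrt{1+\pi^2}$.
\end{prop}

\begin{proof}
Let $h$ be a ground state, $t\in\R$ and $u:=h(t)$. Both $h(t+\omega_i)-h(t)$ and $h(t)-h(t-\omega_i)$ belong to $[\lfloor\omega_i\rfloor,\lfloor\omega_i\rfloor+1]$. Equation~\eqref{eq} thus gives $\lambda|V'(u)|\leq n$.

Add a constant $s$ to $h$ on the set $(t-\eps,t]+\Z$. For small $\eps$, the translate of this set by $\omega_i$ is either equal to it or disjoint from it. Using Lemma~\ref{lem:basic}$(ii)$ and equation~\eqref{eq}, dividing by $\eps$ and letting $\eps\to0$, we obtain
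\begin{equation}\label{site}
ns^2+\lambda\big(V(u+s)-V(u)-V'(u)s\big)\geq0\qquad\text{for all }s\in\R .
\end{equation}
Choosing $|s|\leq1/2$ such that $u+s$ minimises $V$, we get $V(u)\leq\min V+n/\lambda$. For large $\lambda$, this forces $V''(u)$ to be larger than a positive constant. The form of Definition~\ref{def:gap} is at least $\lambda\sum_xV''(u_t(x))\xi(x)^2$, whence the first claim.

For the cosine potential, the bound on $V'$ gives $\lambda^2\cos^2(2\pi u)\geq\lambda^2-4\pi^2n^2>4n^2$. Letting $s\to0$ in~\eqref{site} gives $\lambda\cos(2\pi u)\geq-2n$. Hence $\lambda V''(u)=\lambda\cos(2\pi u)>2n$.
\end{proof}

\begin{cor}
In any dimension $n\geq1$, the equation $\Delta u=\frac\lambda{2\pi}\sin(2\pi u)$ on $\Z^n$ has a complete devil's staircase for every $\lambda>2n\sqrt{1+\pi^2}$. The fields selecting a non-rational rotation vector form a set of Hausdorff dimension exactly $n-1$.
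\end{cor}

\begin{proof}
By Proposition~\ref{pro:strong}, Theorems~\ref{th:main} and~\ref{th:fine} apply on every cube.
\end{proof}

Some condition of this kind is unavoidable. For $V\equiv0$ one has $\beta(\omega)=\frac12\sum_i\omega_i^2$, and almost every field selects a non-rational vector. For chains, the staircase is also incomplete in the presence of a set of KAM circles of positive measure~\cite{SX}. Between these situations and ours lie the ground states whose hull function is discontinuous but which have no phonon gap. Our results do not cover them, and we do not know whether, in a smooth model, they can be selected by a set of fields of positive measure.

\begin{thebibliography}{99}
\bibitem{Au1} S.~Aubry. The twist map, the extended Frenkel--Kontorova model and the devil's staircase. {\em Phys. D}, 7:240--258, 1983.
\bibitem{Au2} S.~Aubry. Exact models with a complete devil's staircase. {\em J. Phys. C}, 16:2497--2508, 1983.
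\bibitem{AL} S.~Aubry and P.~Y. Le~Daeron. The discrete Frenkel--Kontorova model and its extensions I. {\em Phys. D}, 8:381--422, 1983.
\bibitem{AMB} S.~Aubry, R.~S. MacKay, and C.~Baesens. Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models. {\em Phys. D}, 56:123--134, 1992.
\bibitem{BM} U.~Bessi and D.~Massart. Ma\~n\'e's conjectures in codimension one. {\em Comm. Pure Appl. Math.}, 64, 2011.
\bibitem{CGN} A.~Chambolle, M.~Goldman, and M.~Novaga. Plane-like minimizers and differentiability of the stable norm. {\em J. Geom. Anal.}, 24:1447--1489, 2014.
\bibitem{CK} A.~Chambolle and L.~Kreutz. Crystallinity of the homogenized energy density of periodic lattice systems. arXiv:2106.08111.
\bibitem{Fa} A.~Fathi. Expansiveness, hyperbolicity and Hausdorff dimension. {\em Comm. Math. Phys.}, 126:249--262, 1989.
\bibitem{KMR} V.~Knibbeler, B.~Mramor, and B.~Rink. The laminations of a crystal near an anti-continuum limit. arXiv:1305.7193.
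\bibitem{KLR} H.~Koch, R.~de~la Llave, and C.~Radin. Aubry--Mather theory for functions on lattices. {\em Discrete Contin. Dynam. Systems}, 3:135--151, 1997.
\bibitem{MK} R.~S. MacKay. Hyperbolic cantori have dimension zero. {\em J. Phys. A}, 20:L559--L561, 1987.
\bibitem{Ma82} J.~N. Mather. Existence of quasi-periodic orbits for twist homeomorphisms of the annulus. {\em Topology}, 21:457--467, 1982.
\bibitem{Ma90} J.~N. Mather. Differentiability of the minimal average action as a function of the rotation number. {\em Bol. Soc. Brasil. Mat.}, 21:59--70, 1990.
\bibitem{Mo86} J.~Moser. Minimal solutions of variational problems on a torus. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 3:229--272, 1986.
\bibitem{Mo94} J.~Moser. An unusual variational problem connected with Mather's theory for monotone twist mappings. In {\em Seminar on Dynamical Systems}. Birkh\"auser, 1994.
\bibitem{MR} B.~Mramor and B.~Rink. Ghost circles in lattice Aubry--Mather theory. {\em J. Differential Equations}, 252:3163--3208, 2012.
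\bibitem{Se} W.~M. Senn. Differentiability properties of the minimal average action. {\em Calc. Var. Partial Differential Equations}, 3:343--384, 1995.
\bibitem{SX} T.~Shi and J.~Xue. On Aubry's completeness conjecture. arXiv:2605.00305, 2026.
\bibitem{SL} X.~Su and R.~de~la Llave. Percival Lagrangian approach to the Aubry--Mather theory. {\em Expo. Math.}, 30:182--208, 2012.
\end{thebibliography}

\end{document}
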